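\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
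\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[Quantum equals classical with many marked points]{Quantum equals classical on Grassmannians with any number of marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch and Mihalcea expressed the 3-point equivariant $K$-theoretic Gromov-Witten invariants of a Grassmannian as intersections on a two-step flag manifold. For every Grassmannian and every degree, we find the exact number of marked points up to which their formula remains true. The obstruction to going further comes from canonical forms on theta divisors in $\Mb_{0,N}$. We then prove a formula that covers all degrees and all numbers of points. It computes each genus zero invariant in the ordinary equivariant $K$-theory of a Grassmann bundle, by means of an explicit universal class.
\end{abstract}

\maketitle

\section{Introduction}

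The ``quantum equals classical'' theorem of Buch, Kresch, and Tamvakis \cite{BKT} identifies the 3-point, genus zero Gromov-Witten invariants of a Grassmannian with intersection numbers on two-step flag manifolds. Buch and Mihalcea \cite{BM} proved that it holds in equivariant $K$-theory, in every degree. Their result has analogues for cominuscule spaces \cite{BM,CP}, for lines in flag varieties \cite{LM}, and for incidence varieties \cite{Xu}.

Big quantum $K$-theory requires invariants with $N>3$ marked points, where the domain curve has moduli. Buch, Chen, and Xu \cite{BCX} showed that the formula holds for all $N$ in line degrees, which on a Grassmannian means $d=1$. At the other extreme, the rationality theorem of \cite{BM} implies it when $d$ is large compared to $N$; see \cite{Ro} for related results on flag varieties. In between, the invariants have been approached through reconstruction theorems and $J$-functions \cite{LP,IMT,GY}.

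Our first main result, Theorem~\ref{T:range}, settles all remaining cases. For $X=\Gr(m,n)$ and $d\geq2$, the $N$-point formula holds if and only if
\[
N\ \leq\ \Big\lfloor\frac{d}{\min(m,d)}\Big\rfloor+\Big\lfloor\frac{d}{\min(n-m,d)}\Big\rfloor+1+\delta .
\]
Here $\delta=1$ if $X$ is a projective space $\bP^r$ and either $d<2r$ or $d=3r-2$, and $\delta=0$ otherwise.

The sufficiency of this bound without the term $\delta$ follows quickly from \cite{BM}. The new content lies in the exceptional cases and, above all, in the necessity. For the latter we construct a Gromov-Witten variety that fibers over a divisor in $\Mb_{0,N}$ with rational general fiber. We show that its Euler characteristic differs from one by the geometric genus of this divisor, up to sign, and we write down a non-zero canonical form. The line bundle of the divisor is known from the study of level one conformal blocks \cite{GG,BG}.

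One might hope to cover all $N$ by replacing the two-step flag manifold with another variety. We show that for $d\geq2$ no single projective variety can do this (Proposition~\ref{P:nogo}). Our second main result, Theorem~\ref{T:all}, therefore lets the variety depend on $N$. It expresses every genus zero invariant of $X$ as an Euler characteristic on a Grassmann bundle over $X^N$, and it gives the generating function of these invariants in closed form. The formula involves one universal class that is independent of $n$. This class is given by an explicit sum over trees; we do not have its Schubert expansion. The construction is a form of the Gelfand-MacPherson correspondence, as used by Berget and Fink for orbits of point configurations \cite{BF}. Its effect is to remove all multiple covers and automorphisms from Kontsevich's torus localization \cite{Ko}.

Section~\ref{S:push} collects two facts about direct images. In Section~\ref{S:gw} we state the first theorem and prove the formula in the given range. Section~\ref{S:theta} studies theta divisors, and Section~\ref{S:sharp} uses them to show that the range is sharp. Section~\ref{S:all} treats an arbitrary number of marked points.

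\section{Direct images and characters}\label{S:push}

We work over $\C$. A proper map $g:M\to M'$ is \emph{cohomologically trivial} if $Rg_*\cO_M=\cO_{M'}$. If $g$ is equivariant, this gives $g_*[\cO_M]=[\cO_{M'}]$ in equivariant $K$-theory. Proper birational maps of varieties with rational singularities have this property. We also need the following consequence of a theorem of Koll\'ar \cite[Thm.~7.1]{K1}; see the proof of \cite[Thm.~3.1]{BM}.

\begin{prop}\label{P:push}
Let $g$ be a surjective map of irreducible projective varieties with rational singularities. Assume that its general fiber is irreducible, and is birational to a projective variety $F$ with rational singularities such that $H^i(F,\cO_F)=0$ for $i>0$. Then $g$ is cohomologically trivial. In particular, this holds if the general fiber is rational.
\end{prop}

Let $X=\Gr(m,n)$ with $0<m<n$, set $k=n-m$, and let $\cS$ be the tautological subbundle. Let $T\subset\GL(n)$ be the diagonal torus and $t_1,\dots,t_n$ its weights on $(\C^n)^*$. The Schur functors $S^\lambda\cS^*$ span $K^T(X)$ over $R(T)=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$.

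\begin{lemma}\label{L:poly}
Let $M$ be a projective $T$-variety with rational singularities and let $e_i:M\to X$ be equivariant maps. Then $\chi^T_M(\prod_ie_i^*S^{\lambda_i}\cS^*)\in\mathbb Z[t_1,\dots,t_n]$.
\end{lemma}

\begin{proof}
We may replace $M$ with an equivariant resolution. In the localization formula, each fixed component contributes a polynomial in the $t_j$ and in the quantities $1/(1-w)$, where $w$ is a conormal weight. None of these has a pole along a hyperplane $t_j=0$.
\end{proof}

\section{Gromov-Witten invariants}\label{S:gw}

\subsection{Definitions}

For $N\geq3$, the space $\Mb_{0,N}(X,d)$ of stable maps is an irreducible projective variety with rational singularities. Given $\alpha_i\in K^T(X)$, set
\[
I_d^T(\alpha_1,\dots,\alpha_N)=\chi^T_{\Mb_{0,N}(X,d)}(\ev_1^*\alpha_1\cdots\ev_N^*\alpha_N).
\]
We write $I_d$ for the non-equivariant invariant. An additional insertion of $1$ does not change these invariants. If $\Omega_1,\dots,\Omega_N$ are Schubert varieties in general position, then $I_d(\cO_{\Omega_1},\dots,\cO_{\Omega_N})$ is the Euler characteristic of the structure sheaf of the Gromov-Witten variety $\bigcap\ev_i^{-1}(\Omega_i)$ \cite[\S4.1]{BM}.

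For a general map $\varphi:\bP^1\to X$ of degree $d$, the bundle $\varphi^*\cS$ is \emph{balanced}, that is, the degrees of its summands differ by at most one. Indeed, this is an open condition, and a general map from the balanced bundle of rank $m$ and degree $-d$ to $\cO^n$ is injective on every fiber. By duality $\varphi^*(\C^n/\cS)$ is balanced as well.

Set $m'=\min(m,d)$ and $k'=\min(k,d)$. Let $Y_d=\Fl(m-m',m+k';n)$ and $Z_d=\Fl(m-m',m,m+k';n)$, with projections $p:Z_d\to X$ and $q:Z_d\to Y_d$.

\subsection{The two-step formula}

\begin{thm}\label{T:range}
Let $d\geq2$ and $N\geq3$. The identity
\begin{equation}\label{E:qc}
I^T_d(\alpha_1,\dots,\alpha_N)=\chi^T_{Y_d}\big(q_*p^*(\alpha_1)\cdots q_*p^*(\alpha_N)\big)
\end{equation}
holds for all $\alpha_1,\dots,\alpha_N\in K^T(X)$ if and only if
\begin{equation}\label{E:bound}
N\leq\lfloor d/m'\rfloor+\lfloor d/k'\rfloor+1+\delta,
\end{equation}
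where $\delta=1$ if $X\cong\bP^r$ and either $d<2r$ or $d=3r-2$, and $\delta=0$ otherwise.
\end{thm}

The case $N=3$ is \cite[Thm.~4.2]{BM}. For $d=0$ the identity is clear, and for $d=1$ it holds for all $N$ by \cite{BCX}.

\begin{example}
On $\Gr(2,4)$ the largest allowed $N$ is $2\lfloor d/2\rfloor+1$. On $\bP^2$ it is $5,6,8,8,10$ for $d=2,3,4,5,6$.
\end{example}

\begin{lemma}\label{L:reduce}
The identity \eqref{E:qc} holds for all classes on $X$ if and only if it holds for all classes on $X'=\Gr(m',m'+k')$.
\end{lemma}

\begin{proof}
Suppose $k\geq d$, and set $X^\flat=\Gr(m,m+d)$. The right side of \eqref{E:qc} is the Euler characteristic of the product of the pullbacks of the $\alpha_i$ to $Z^{(N)}=Z_d\times_{Y_d}\dots\times_{Y_d}Z_d$ \cite[Lemma~3.5]{BM}. This variety is a homogeneous bundle over $\Gr(m+d,n)$ whose fiber is the corresponding variety for $X^\flat$. The homogeneous bundle with fiber $\Mb_{0,N}(X^\flat,d)$ maps birationally onto $\Mb_{0,N}(X,d)$, because the $m$-planes on a general curve span a space of dimension $m+d$ \cite[\S4.2]{BM}.

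Take $\alpha_i=S^{\lambda_i}\cS^*$. By Lemma~\ref{L:poly}, the difference between the two sides of \eqref{E:qc} for $X^\flat$ is a symmetric polynomial $\sum c_\nu s_\nu(t_1,\dots,t_{m+d})$, where each partition $\nu$ has at most $m+d$ parts. By the Borel-Weil-Bott theorem, the difference for $X$ is $\sum c_\nu s_\nu(t_1,\dots,t_n)$. One vanishes exactly when the other does. Thus we may replace $k$ by $k'$. The duality $\Gr(m,n)\cong\Gr(k,n)$ preserves \eqref{E:qc}, so we may also replace $m$ by $m'$.
\end{proof}

The bound \eqref{E:bound} is the same for $X$ and $X'$. In proving Theorem~\ref{T:range} we may therefore assume that $m\leq k\leq d$. Then $Y_d$ is a point, and the right side of \eqref{E:qc} is $\prod\chi^T_X(\alpha_i)$. The exceptional cases are handled by the next result, which uses Gale duality.

\begin{prop}\label{P:exc}
Let $X=\bP^r$ and $d\geq r\geq2$. Assume that $N=d+3$, or that $N=d+4$ and $d=3r-2$. Then $\ev:\Mb_{0,N}(X,d)\to X^N$ is cohomologically trivial.
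\end{prop}

\begin{proof}
Set $n=r+1$ and $e=N-d-2\in\{1,2\}$. Let $B\subset(\C^n)^N$ consist of the tuples $v=(v_i)$ in which any $n$ vectors are independent. Let $\cR$ be the tautological bundle on $\Gr(2,N)$, and let $l_i\in H^0(\cR^*)$ be the coordinate functions. Define $F\subset B\times\Gr(2,N)$ by the equation $\sum v_i\otimes l_i^e=0$ in $\C^n\otimes\Sym^e\cR^*$. The group $\Gamma=\mu_e^N$ acts on $F$ by scaling the $l_i$.

Where the $l_i$ are pairwise independent, choose a basis $y,z$ of $\cR^*$ such that $l_i^e=c_i(y+x_iz)^e$. The equation becomes $\sum_ic_ix_i^jv_i=0$ for $0\leq j\leq e$. By Lagrange interpolation, this says that the $\C^n$-valued polynomial $s$ of degree less than $N$ with $s(x_i)=c_i\prod_{j\neq i}(x_i-x_j)\,v_i$ has degree at most $d$. A change of basis reparametrizes and rescales $s$. Hence, if $F$ is irreducible and dominates $B$, then the general fiber of $\ev$ is birational to $F_v/\Gamma$. For $e=1$, $F$ is a bundle over $B$ with fiber $\Gr(2,N-n)$, and Proposition~\ref{P:push} applies.

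Now let $e=2$, so that $N=3n-1$ and $n\geq3$. If the $l_i$ have at least three directions, then the $v$-derivatives of the equation span $\C^n\otimes\Sym^2\cR^*$. This part of $F$ is open in a vector bundle over an open subset of $\Gr(2,N)$. Otherwise each $l_i$ is a multiple of $y$ or of $z$, for a suitable basis, and the $v$-derivatives span $\C^n\otimes\langle y^2,z^2\rangle$. The vectors $v_i$ for which $l_i$ is a non-zero multiple of $y$ are dependent, so they span $\C^n$. Moving these $l_i$ in the direction $z$ supplies $\C^n\otimes yz$. Thus $F$ is smooth of pure codimension $3n$. The second part of $F$ has codimension at least $(N-2)+2n>3n$, so the first part is dense.

For general $v$, the scheme $F_v$ is therefore smooth, and $\cO_{F_v}$ is resolved by the $\Gamma$-equivariant Koszul complex $\bigwedge^\bullet((\Sym^2\cR)^{\oplus n})$. By Bott's theorem, a summand $S^{(\alpha,\beta)}\cR$ with $(\alpha,\beta)\neq(0,0)$ has cohomology only in two cases.
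\begin{itemize}
\item $\beta\leq1$ and $\alpha\geq N-1$. Weights in the complex with $\beta\leq1$ have $\alpha\leq2n+\beta$. So $n=3$ and $(\alpha,\beta)=(7,1)$, and the cohomology is $\det\C^N$.
\item $\beta\geq N$. Only the top two exterior powers have large enough degree, and their summands have types $(3n,3n)$ and $(3n,3n-2)$. So $\alpha=\beta=3n$, and the cohomology is $\bigwedge^2\C^N\otimes(\det\C^N)^2$.
\end{itemize}
Neither representation has $\Gamma$-invariants. Hence $H^*(F_v/\Gamma,\cO)$ is $\C$, in degree zero. In particular $F_v/\Gamma$ is non-empty and irreducible. It has quotient singularities, so Proposition~\ref{P:push} applies.
\end{proof}

\begin{proof}[Proof that \eqref{E:bound} implies \eqref{E:qc}]
It is enough to show that $\ev$ is cohomologically trivial. By Proposition~\ref{P:exc} we may assume $N\leq\lfloor d/m\rfloor+\lfloor d/k\rfloor+1$. For general $\varphi$, all summands of $\varphi^*T_X$ then have degree at least $N-1$, so $H^1(\varphi^*T_X(-N))=0$. Hence $\Mb_{0,N}(X,d)\to X^N\times\Mb_{0,N}$ is surjective. Its general fiber is irreducible and rational by \cite[Thm.~2.1]{BM}. Apply Proposition~\ref{P:push} to this map and to the projection to $X^N$.
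\end{proof}

\section{Theta divisors on $\Mb_{0,N}$}\label{S:theta}

In this section we fix integers $a,e\geq1$ and set $N=a+e+2$. We also fix integers $f_1,\dots,f_N$ with $0<f_i<n$ and $\sum f_i=n(e+1)$.

\subsection{The line bundle}

A \emph{covering} is a list $J=(J_1,\dots,J_n)$ of $(e+1)$-element subsets of $\{1,\dots,N\}$ such that each $i$ lies in exactly $f_i$ of them. Set
\[
P_J=\prod_{j=1}^n\ \prod_{i<i'\text{ in }J_j}(x_i-x_{i'}).
\]
The \emph{spread} of $J$ on a subset $S$ is $\max_j|J_j\cap S|-\min_j|J_j\cap S|$. It is unchanged when $S$ is replaced by its complement. For $2\leq|S|\leq N-2$, let $\Delta_S\subset\Mb_{0,N}$ be the corresponding boundary divisor. The following line bundle is a pullback from a quotient of $(\bP^e)^N$, as in \cite{GG}. We give a direct construction.

\begin{lemma}\label{L:bundle}
The $P_J$ generate a big and nef line bundle $\cL$ on $\Mb_{0,N}$. If $J$ has spread $s$ on $S$, then the section $P_J$ vanishes to order at least $s-1$ along $\Delta_S$.
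\end{lemma}

\begin{proof}
A ratio $P_J/P_{J'}$ is a unit on $\cM_{0,N}$. Its order along $\Delta_S$ is $o_J(S)-o_{J'}(S)$, where $o_J(S)=\sum_j\binom{|J_j\cap S|}{2}$. The sum $\sum_j|J_j\cap S|$ does not depend on $J$. By convexity, $o_J(S)$ is minimal when the spread is at most one, and it exceeds this minimum by at least $s-1$ in general.

Given a point of $\Mb_{0,N}$, order the indices so that every boundary divisor through it has the form $\Delta_S$ for an interval $S$. List the indices in this order, with $i$ repeated $f_i$ times, and deal the list cyclically to $J_1,\dots,J_n$. The resulting covering has spread at most one on every interval. So all $P_{J'}/P_J$ are regular near the point. This defines the globally generated bundle $\cL$.

Multiplying $n$ and all $f_i$ by an integer $c>0$ replaces $\cL$ by $\cL^c$. The point $(f_i/n)$ is in the relative interior of the convex hull of the indicator vectors of the $(e+1)$-subsets. So for suitable $c$ there is a covering that includes every such subset. Given four indices $i,i',j,j'$, choose a set $A$ of $e-1$ other indices. Replacing $A\cup\{i,i'\}$ and $A\cup\{j,j'\}$ by $A\cup\{i,j\}$ and $A\cup\{i',j'\}$ multiplies $P_J$ by a cross ratio, up to sign. Cross ratios generate the function field, so $\cL$ is big.
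\end{proof}

\subsection{The universal divisor}

Let $\bG=\prod_i\Gr(f_i,n)$. Represent a point $F=(F_i)$ of $\bG$ by a list of $n\times f_i$ matrices, and let $\mathbb A$ be the affine space of all such lists. Let $\theta$ be the determinant of the $n(e+1)$ vectors $y\otimes(1,x_i,\dots,x_i^e)\in\C^n\otimes\C^{e+1}$, where $1\leq i\leq N$ and $y$ runs through the columns of the $i$-th matrix.

By multilinearity, $\theta$ is a sum of distinct square-free monomials on $\mathbb A$ with coefficients $\pm P_J$, and every covering occurs. So $\theta$ is a section of $\cL\boxtimes\cO(1,\dots,1)$. It defines a divisor $\cD\subset\Mb_{0,N}\times\bG$ that contains no fiber $\{x\}\times\bG$.

For $x\in\cM_{0,N}$ and $F\in\bG$, let $\cK\subset\cO_{\bP^1}^n$ be the sheaf of sections whose value at each $x_i$ lies in $F_i$. It has degree $-n(a+1)$, so $\chi(\cK(a))=0$. The annihilator of our $n(e+1)$ vectors is the space of $(\C^n)^*$-valued polynomials $s$ of degree at most $e$ with $s(x_i)\perp F_i$ for all $i$. This space is $H^0(\cK^*(-a-2))=H^1(\cK(a))^*$. The matrix defining $\theta$ therefore has corank $h^0(\cK(a))$.

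\begin{lemma}\label{L:theta}
The divisor $\cD$ is irreducible and reduced, with rational singularities. For $x\in\cM_{0,N}$ the fiber $\cD_x$ is irreducible, and its general point satisfies:
\begin{enumerate}
\item $\cK(a+1)\cong\cO(1)\oplus\cO^{n-2}\oplus\cO(-1)$;
\item the vector-valued polynomials that span $H^0(\cK(a))$ and $H^0(\cK^*(-a-2))$ vanish at none of the points $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\cM_{0,N}$. The pairs $([s],F)$ with $s(x_i)\perp F_i$ are locally cut out by $\sum f_i$ equations in $\bP^{n(e+1)-1}\times\bG$, so every component has dimension at least $\dim\bG-1$. The pairs for which $s(x_i)=0$ exactly when $i\in S$ form a set that is empty or irreducible of dimension $\dim\bG-1-\sum_{i\in S}(n-f_i)$. Hence the set with $S=\emptyset$ is dense, and $\cD_x$ is irreducible. This also proves (2) for $s$. The same count with $(a,n-f_i)$ in place of $(e,f_i)$ proves the rest of (2).

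The polynomial $\theta(x,\cdot)$ has no repeated factor, since its monomials are square-free. Matrices of deficient rank have codimension at least two, so this polynomial is irreducible. At a simple zero of a determinant the corank is one. This gives $h^0(\cK(a))=h^1(\cK(a))=1$, and (1) follows.

To study singularities we replace $\bG$ with $\mathbb A$. Bath, Musta\c t\u a, and Walther \cite[Lemma~3.3, Thm.~1.1]{BMW} show that a non-zero polynomial with square-free monomials defines a log canonical pair, and that its zero set has rational singularities if the polynomial is irreducible. By Elkik's deformation theorem \cite{El}, $\cD$ has rational singularities over $\cM_{0,N}$. For a divisor in a smooth variety, this is equivalent to the pair being purely log terminal \cite[7.5, 11.13]{K2}.

Now let $x$ be a boundary point. Choose local coordinate hyperplanes $H_1,\dots,H_{N-3}$ at $x$ that include the boundary divisors through $x$. Since $(\mathbb A,\cD_x)$ is log canonical, repeated inversion of adjunction \cite[7.5]{K2} shows that $(\Mb_{0,N}\times\mathbb A,\ \cD+\sum H_j\times\mathbb A)$ is log canonical near $\{x\}\times\mathbb A$. So every divisorial valuation centered over the boundary has positive log discrepancy for $(\Mb_{0,N}\times\mathbb A,\cD)$. This pair is thus purely log terminal everywhere. Finally, every component of $\cD$ dominates $\Mb_{0,N}$, so $\cD$ is irreducible.
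\end{proof}

\subsection{Canonical forms}

Let $\omega$ be the canonical bundle of $\Mb_{0,N}$.

\begin{lemma}\label{L:form}
Assume that $e\leq a$ and that the $f_i$ differ from each other by at most one. Set $\varepsilon=n(e+1)-N\geq0$. Then $H^0(\omega\otimes\cL)\neq0$ in each of the following cases:
\begin{enumerate}
\item $e=1$ and $n\geq N$;
\item $e\geq2$ and $(e,\varepsilon)\neq(2,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a graph on $\{1,\dots,N\}$ that is a disjoint union of cycles. The form $dx_1\cdots dx_N/\prod_{ij\in H}(x_i-x_j)$ is $\PGL(2)$-invariant. Dividing by the volume form of $\PGL(2)$ gives a nowhere vanishing top form $\eta$ on $\cM_{0,N}$; for a single cycle this is a Parke-Taylor form. If $\kappa(S)$ edges leave $S$, then $|S|-\kappa(S)/2$ edges lie inside $S$, so $\eta$ has order $\kappa(S)/2-2$ along $\Delta_S$. By Lemma~\ref{L:bundle}, $\eta\otimes P_J$ is regular provided that, for $2\leq|S|\leq N-2$,
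\begin{equation}\label{E:spread}
\text{$J$ has spread $\geq3$ on $S$ if $\kappa(S)=0$, and spread $\geq2$ if $\kappa(S)=2$.}
\end{equation}

Adding a set to $J$ preserves \eqref{E:spread}. If we add $e+1$ of the least covered indices, then the multiplicities still differ by at most one. These multiplicities are determined by $n$ up to order. For fixed $e$ and $N$, it therefore suffices to treat the smallest $n$ allowed in the lemma.

If $e=1$, then $n=N$. Take $H$ to be one cycle and $J$ the list of its edges. No $S$ has $\kappa(S)=0$. If $\kappa(S)=2$, then $S$ contains one edge and misses another.

If $e\geq2$, then $0\leq\varepsilon\leq e$ or $(e,\varepsilon)=(2,4)$. Take the $J_j$ pairwise disjoint, except that $|J_1\cap J_2|=\varepsilon$ in the first case, and $|J_1\cap J_2|=|J_3\cap J_4|=2$ in the second. Since $N\geq2e+2$, we have $n\geq3$ if $\varepsilon>0$, and $n\geq4$ in the second case. Choose the cycles of $H$ as follows.
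\begin{itemize}
\item A set $J_j$ that meets no other set forms one cycle.
\item Two sets that share at least two elements form one cycle, chosen so that each edge lies in one of the two sets.
\item If $\varepsilon=1$, so that $e\geq3$, then $J_1\smallsetminus J_2$ and $J_2$ form two cycles.
\end{itemize}
There are always at least two cycles. Suppose $\kappa(S)\leq2$. If $S$ contains one cycle and misses another, then the spread is $e+1\geq3$ when $\varepsilon\neq1$, and at least $e\geq3$ when $\varepsilon=1$. Otherwise $\kappa(S)=2$, and after passing to the complement if necessary, $S$ is an arc of one cycle. Then $S$ contains an edge, so it meets some $J_j$ in at least two elements. It is disjoint from another $J_j$; for $\varepsilon=1$ this uses $n\geq3$. This proves \eqref{E:spread}.
\end{proof}

\section{Proof of sharpness}\label{S:sharp}

Keep the notation of Section~\ref{S:theta}. Set $c_i=\min(m,f_i)$ for $i\geq2$, and let $c_1$ satisfy
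\begin{equation}\label{E:c1}
\max(1,f_1-k+1)\leq c_1\leq\min(m,f_1).
\end{equation}
For $F\in\bG$ define the Schubert varieties $\Omega_i=\{V\in X:\dim(V\cap F_i)\geq c_i\}$.

\begin{prop}\label{P:test}
If $d=m(a+1)-1-\sum(m-c_i)\geq0$, then
\[
I_d(\cO_{\Omega_1},\dots,\cO_{\Omega_N})=1+(-1)^N\,h^0(\Mb_{0,N},\omega\otimes\cL).
\]
\end{prop}

\begin{proof}
Let $\cG\subset\Mb_{0,N}(X,d)\times\bG$ be the family of Gromov-Witten varieties. It is a locally trivial bundle over $\Mb_{0,N}(X,d)$ whose fiber is a product of Schubert varieties. So it is irreducible with rational singularities. We claim that $\cG\to\Mb_{0,N}\times\bG$ has image $\cD$ and rational general fiber.

Fix $x\in\cM_{0,N}$. Let $\cP$ be the variety of pairs $(F,\cE)$, where $\cE\subset\cK$ is a subbundle of rank $m$ and degree $1-m(a+1)$. Since $\chi(\cE(a))=1$, every such pair has $F\in\cD_x$. The saturation of $\cE$ in $\cO^n$ defines a map $\varphi:\bP^1\to X$, and $\cE=\varphi^*\cS\cap\cK$. If $\gamma_i=\dim(\varphi(x_i)\cap F_i)$, then $\varphi$ has degree $d_\gamma=m(a+1)-1-\sum(m-\gamma_i)$. Conversely, every pair $(\varphi,F)$ with these numerical data arises in this way. Thus $\cP$ is divided into strata $\cP_\gamma$. Choosing $\varphi$ first, we find that a non-empty stratum has dimension
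\begin{multline}\label{E:dim}
mk+nd_\gamma+\dim\bG-\sum\gamma_i(k-f_i+\gamma_i)\\
=\dim\cD_x+(m-1)(k-1)-\sum(m-\gamma_i)(f_i-\gamma_i).
\end{multline}
As $x$ varies, the strata $\cP_c$ form a dense open subset of $\cG$. In particular $\cG$ maps into $\cD$.

Let $F\in\cD_x$ be general. Let $\cK_1\subset\cK_2\subset\cK$ correspond to $\cO(1)\subset\cO(1)\oplus\cO^{n-2}$ in Lemma~\ref{L:theta}(1). Every $\cE$ contains $\cK_1$, because $H^0(\cE(a))\neq0$. Then $(\cE/\cK_1)(a+1)$ is a subbundle of degree zero in $\cO^{n-2}\oplus\cO(-1)$, so it is a trivial subbundle of $\cO^{n-2}$. The fiber of $\cP$ over $F$ is therefore $\Gr(m-1,n-2)$.

Let $R$ be the kernel of the map of fibers $\cK|_{x_1}\to\C^n$. It has dimension $n-f_1$, and $m-\gamma_1=\dim(\cE|_{x_1}\cap R)$. Lemma~\ref{L:theta}(2) says that $\cK_1|_{x_1}\not\subset R$ and $R\not\subset\cK_2|_{x_1}$. So $R$ induces a subspace $R'$ of dimension $n-f_1-1$ in $(\cK_2/\cK_1)|_{x_1}\cong\C^{n-2}$. The condition $\gamma_1=c_1$ means that the $(m-1)$-plane given by $\cE$ meets $R'$ in dimension exactly $m-c_1$. By \eqref{E:c1}, this defines a non-empty open subset of a Schubert variety of codimension $(m-c_1)(f_1-c_1)$ in $\Gr(m-1,n-2)$.

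Hence the part of $\cP$ with $F$ general and $\gamma_1=c_1$ is irreducible, and its dimension is \eqref{E:dim} with $\gamma=c$. Every other stratum with $\gamma_1=c_1$ has smaller dimension. So $\cP_c$ is dense in this part, which proves the claim.

By Lemma~\ref{L:theta} and Proposition~\ref{P:push}, the map $\cG\to\cD$ is cohomologically trivial. Restricting to the fibers over a general point $F\in\bG$ gives
\[
I_d(\cO_{\Omega_1},\dots,\cO_{\Omega_N})=\chi(\cO_{\cG_F})=\chi(\cO_{\cD_F})=1-\chi(\cL^{-1}).
\]
Since $\cL$ is big and nef, Serre duality and the Kawamata-Viehweg vanishing theorem give $\chi(\cL^{-1})=(-1)^{N-3}h^0(\omega\otimes\cL)$.
\end{proof}

\begin{proof}[Proof that \eqref{E:qc} implies \eqref{E:bound}]
We may assume $m\leq k\leq d$. Since we can insert the class $1$, it is enough to disprove \eqref{E:qc} for the first $N$ that violates \eqref{E:bound}. This is $N=a+e+2$, where $a=\lfloor d/m\rfloor$ and $e=\lfloor d/k\rfloor+\delta$. We have $e\leq a$. This is clear if $\delta=0$, and if $\delta=1$ then $a=d$ and either $e=2$, or $e=3$ and $d\geq4$. Set
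\[
\rho=m(a+1)-d,\qquad\sigma=k(e+1)-d.
\]
Then $1\leq\rho\leq m$, $\sigma\geq1$, and $n(e+1)=Nm+\sigma-\rho\geq N$. Choose integers $f_i$ that differ by at most one and have sum $n(e+1)$. They satisfy $1\leq f_i\leq\lceil n/2\rceil<n$.

We check that Lemma~\ref{L:form} applies. If $m\geq2$, then $n(e+1)\geq2N-1$. This gives $n\geq N$ when $e=1$, and $\varepsilon>1$ when $e\geq2$. If $m=1$, then $e\geq2$ and $\varepsilon=\sigma-1$. The equality $(e,\varepsilon)=(2,1)$ would force $d=3k-2$, but in that case $e=3$.

Define $c_1$ by $\sum(m-c_i)=\rho-1$. The numbers $m-f_i$ do not take both signs, so
\[
\sum\max(m-f_i,0)=\max(\rho-\sigma,0)\leq\rho-1.
\]
Hence $c_1\leq\min(m,f_1)$. Also $c_1\geq m-\rho+1\geq1$. If $m\geq2$, then $\delta=0$ and $f_1-c_1\leq\sum(f_i-c_i)=\sigma-1\leq k-1$. If $m=1$, then $f_1-c_1\leq n-2=k-1$. So \eqref{E:c1} holds.

Proposition~\ref{P:test} now gives $I_d(\cO_{\Omega_1},\dots,\cO_{\Omega_N})\neq1$, whereas the right side of \eqref{E:qc} is $\prod\chi(\cO_{\Omega_i})=1$.
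\end{proof}

\begin{example}
Lee and Pandharipande \cite{LP} asked which Gromov-Witten varieties are rational. For $N$ general points of $\bP^1$ and $d\geq2$, the variety is rational exactly when $N\leq2d+1$. Rationality in this range follows from \cite[Cor.~2.3]{BM}. For $N=2d+2$ all $f_i$ equal one, so the variety has rational singularities and Euler characteristic different from one. For larger $N$ it maps onto this variety, so it is not unirational.
\end{example}

\section{An arbitrary number of marked points}\label{S:all}

\subsection{An obstruction}

For $d\geq2$, the identity \eqref{E:qc} cannot be repaired for all $N$ by changing $Y_d$ and $q_*p^*$, even if a correction class is allowed.

\begin{prop}\label{P:nogo}
Let $d\geq2$ and $\alpha=\det\cS^*$. There is no projective $T$-variety $Y$ with classes $\beta,\xi\in K^T(Y)$ such that the $N$-point invariant $I_d^T(\alpha,\dots,\alpha)$ equals $\chi^T_Y(\xi\beta^N)$ for all $N\geq3$.
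\end{prop}

\begin{proof}
By localization, for large $N$ the sequence $\chi_Y^T(\xi\beta^N)$ is a finite sum of terms $P(N)\,b^N$ with $P$ a polynomial. The bases $b$ are characters of $\beta$ at fixed points, so they lie in $R(T)$. Such an expression is unique once equal bases are collected.

Forgetting the marked points one at a time gives $I_d^T(\alpha,\dots,\alpha)=\chi^T(\mathcal B^{\otimes N})$, where $\mathcal B$ is the bundle with fibers $H^0(C,\varphi^*\alpha)$ on the smooth stack $\Mb_{0,0}(X,d)$. Localization and Kawasaki's Riemann-Roch theorem \cite{Ka} give an expression of the same kind. Now a base is the character of a fiber of $\mathcal B$ at a $T$-fixed map, twisted by an automorphism of this map. It is a sum of $d+1$ fractional weights, each multiplied by a root of unity.

Consider the $T$-fixed irreducible $d$-fold cover of a coordinate line, at whose ends $\alpha$ has weights $y$ and $z$. It is an isolated fixed point. Its identity automorphism contributes a non-zero constant times $b^N$, where $b=\sum_{j=0}^dy^{j/d}z^{(d-j)/d}\notin R(T)$.

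Any term with this base comes from a fixed map whose fiber has the same $d+1$ weights. The weights at a fixed map are those of $\alpha$ at the fixed points in its image, together with the $d'$-division points between the end weights of each line that a component covers with degree $d'$. So the image is our line, and some component has degree $d$. The map is thus the same, and its non-trivial automorphisms change the base. Hence the term with base $b$ does not cancel.
\end{proof}

\subsection{The general formula}

Let $d\geq0$ and $N\geq3$ satisfy $m(N-1)\geq d$. This can always be arranged by inserting copies of $1$. Let $W=W_1\oplus\dots\oplus W_N$ with $W_i=\C^m$, and set $G_W=\prod\GL(W_i)$. Index the basis of $W$ by $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_N$, and let $u_p$, $p\in\Lambda$, be the weights of the diagonal torus of $G_W$. For $A,B\subset\Lambda$ write
\[
\Pi(A,B)=\prod_{p\in A,\ q\in B,\ p\neq q}(1-u_p/u_q).
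\]
Let $Y$ be the Grassmannian of $(m+d)$-dimensional quotients of $W$, with tautological sequence $0\to\cR\to W\to\cU\to0$. Its fixed points are indexed by the subsets $I\subset\Lambda$ of size $m+d$.

A \emph{tree on $I$} is a tree with $d$ edges whose vertices are distinct $m$-element subsets of $I$, such that their union is $I$ and adjacent vertices have $m-1$ elements in common. For adjacent vertices with $v\smallsetminus w=\{p\}$ and $w\smallsetminus v=\{q\}$, set $z_{vw}=u_p/u_q$. Let $\val(v)$ be the valence of $v$, and set $h_v=1+\sum_wz_{vw}/(1-z_{vw})$, where $w$ runs through the neighbors of $v$. Summing over all trees $\tau$ on $I$, define
\begin{equation}\label{E:cI}
C_I=\sum_\tau\ \prod_{\{v,w\}\in\tau}\frac{\Pi(v\cup w,v\cap w)}{(1-z_{vw})(1-z_{wv})}\ \prod_{v\in\tau}\frac{h_v^{\val(v)-3}}{\Pi(v,v)^{\val(v)-1}}\ \prod_{i=1}^N\ \sum_{\substack{v\in\tau\\ v\supset\Lambda_i\cap I}}\frac{h_v}{\Pi(\Lambda_i,v)}.
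\end{equation}

Replacing each $W_i$ by the tautological bundle on the $i$-th factor of $X^N$ turns $Y$ into a Grassmann bundle $\mathcal Y\to X^N$. Classes in $K^{G_W}(Y)$ induce classes in $K^T(\mathcal Y)$, for which we use the same names.

\begin{thm}\label{T:all}
There is a unique class $\Theta\in K^{G_W}(Y)$ whose restriction to each fixed point $I$ is $\Pi(\Lambda\smallsetminus I,I)\,C_I$. For every $n>m$ and all $\alpha_i\in K^T(\Gr(m,n))$ we have
\begin{equation}\label{E:all}
I_d^T(\alpha_1,\dots,\alpha_N)=\chi^T_{\mathcal Y}\Big(\Theta\cdot\lambda_{-1}\big(\cR\otimes(\C^n)^*\big)\cdot(\alpha_1\boxtimes\dots\boxtimes\alpha_N)\Big).
\end{equation}
Furthermore, summing over all partitions $\lambda_i$ with at most $m$ parts,
\begin{equation}\label{E:series}
\sum_{\lambda_1,\dots,\lambda_N}I_d^T(S^{\lambda_1}\cS^*,\dots,S^{\lambda_N}\cS^*)\prod_{i=1}^Ns_{\lambda_i}(u_{\Lambda_i})\ =\ \sum_IC_I\prod_{p\in I}\prod_{j=1}^n\frac1{1-u_pt_j}.
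\end{equation}
\end{thm}

For a vector space $V$, let $M(V)$ be the total space of $\bigoplus_i\Hom(W_i,\ev_i^*\cS)$ over $\Mb_{0,N}(\Gr(m,V),d)$. It is irreducible with rational singularities, and it is proper over $\Hom(W,V)$.

Let $\cV$ be the projective variety of pairs $(U,\varphi)$, where $U\in Y$ and $\varphi$ is an $N$-pointed stable map of degree $d$ to $\Gr(m,U)$ such that $\varphi(x_i)$ contains the image of $W_i$. The frame bundle of $\cU$ over $\cV$ is the open subset of $M(\C^{m+d})$ where $W\to\C^{m+d}$ is surjective. So $\cV$ is irreducible with rational singularities, and it is smooth at maps without automorphisms. We define $\Theta$ to be the pushforward of $[\cO_\cV]$ to $Y$.

\begin{lemma}\label{L:birat}
The variety $M(\C^n)$ and the total space of $\Hom(\cU,\C^n)$ over $\cV$ are $(G_W\times T)$-equivariantly birational over $\Hom(W,\C^n)$.
\end{lemma}

\begin{proof}
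For $\varphi:\bP^1\to\Gr(m,V)$ of degree $d$, the space $U_\varphi=H^0(\varphi^*\cS^*)^*$ has dimension $m+d$. The inclusion $\varphi^*\cS\subset V\otimes\cO$ factors through an inclusion of $\varphi^*\cS$ as a subbundle of $U_\varphi\otimes\cO$. A point of $M(V)$ over $\varphi$ thus gives a curve in $\Gr(m,U_\varphi)$ and maps $W\to U_\varphi\to V$.

At a general point, $W\to U_\varphi$ is dual to the evaluation of sections of $\varphi^*\cS^*$ at the $N$ marked points. The summands of this bundle have degree at most $\lceil d/m\rceil<N$, so $W\to U_\varphi$ is surjective. This defines the rational map from $M(\C^n)$.

Conversely, let $(U,\varphi)\in\cV$ have smooth domain. The map $U_\varphi\to U$ is surjective, hence an isomorphism. Since $n>m$, a general map $U\to\C^n$ is injective on every fiber of $\varphi^*\cS$. Composition with it gives the inverse rational map.
\end{proof}

\begin{lemma}\label{L:fixed}
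The restriction of $\Theta$ to the fixed point $I$ is $\Pi(\Lambda\smallsetminus I,I)\,C_I$.
\end{lemma}

\begin{proof}
Since $\lambda_{-1}(T^*_IY)=\Pi(\Lambda\smallsetminus I,I)$, we must show that $C_I$ is the sum of the localization contributions of the fixed components of $\cV$ over $I$.

A fixed point over $I$ is a stable map $\varphi:C\to\Gr(m,\C^I)$ whose image is a connected union of coordinate points and lines, and whose $m$-planes span $\C^I$. Each line that is attached to a connected configuration increases the span by at most one. Since $|I|=m+d$, there are exactly $d$ lines, each is covered once, and they form a tree $\tau$ on $I$. In particular $\varphi$ has no automorphisms.

A fixed component is specified by $\tau$ together with a vertex $v_i\supset\Lambda_i\cap I$ for each marked point. It is isomorphic to $\prod_v\Mb_{0,s_v}$, where $s_v=\val(v)+\#\{i:v_i=v\}$ and factors with $s_v\leq2$ are points.

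Use the description of $\cV$ as a free quotient of an open subset of $M(\C^{m+d})$. Since $\chi(C,\varphi^*\cS^*\otimes U)=\End(U)$, the class of the tangent space is
\[
\big(\operatorname{Def}(C,x)-\operatorname{Aut}(C,x)\big)-\chi(C,\varphi^*\End\cS)+\sum_i\Hom(W_i,\C^{v_i}).
\]
The last two terms are constant along the component. The last contributes the factor $\prod_i\Pi(\Lambda_i,v_i)^{-1}$.

On the line joining $v$ and $w$ we have $\cS=\C^{v\cap w}\oplus\cO(-1)$, so the Euler characteristic of $\End\cS$ is $\Hom(\C^{v\cup w},\C^{v\cap w})+1$. By the normalization sequence, the middle term contributes
\[
\prod_{\{v,w\}}\Pi(v\cup w,v\cap w)\ \prod_v\Pi(v,v)^{1-\val(v)}.
\]

The cotangent weight of this line at $v$ is $z_{vw}$. If $s_v\geq3$, let $L_w$ be the cotangent line on $\Mb_{0,s_v}$ at the node leading to $w$. By Lee's formula \cite{Lee}, smoothing the nodes over $v$ contributes
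\[
\chi\Big(\Mb_{0,s_v},\ \prod_w\frac1{1-z_{vw}L_w}\Big)=h_v^{s_v-3}\prod_w\frac1{1-z_{vw}}.
\]
The right side is also correct for $s_v\leq2$. It equals $1/(1-z_{vw}z_{vw'})$ at a node between two lines, $1$ at a marked end of a line, and $1-z_{vw}$ at an unmarked end, where it accounts for an infinitesimal automorphism. Multiplying all factors and summing over the $v_i$ gives \eqref{E:cI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
Existence of $\Theta$ is Lemma~\ref{L:fixed}. It is unique because restriction to the fixed points is injective.

The two varieties in Lemma~\ref{L:birat} have rational singularities and are proper over $\Hom(W,\C^n)$. An equivariant resolution of the graph of the birational map shows that their structure sheaves have the same derived direct image. Taking characters of cohomology, degree by degree in the $u_p$, gives
\[
I_d^T\big(\Sym(W_1\otimes\cS^*),\dots,\Sym(W_N\otimes\cS^*)\big)=\chi_Y^{G_W\times T}\big(\Theta\cdot\Sym(\cU\otimes(\C^n)^*)\big).
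\]
The Cauchy identity on the left and localization on the right yield \eqref{E:series}.

The subbundle $\Hom(\cU,\C^n)\subset Y\times\Hom(W,\C^n)$ has Koszul class $\lambda_{-1}(\cR\otimes(\C^n)^*)$. The class of the common direct image is therefore the pushforward of $\Theta\cdot\lambda_{-1}(\cR\otimes(\C^n)^*)$. Restrict to the open subset of $\Hom(W,\C^n)$ where each $W_i\to\C^n$ is injective. This is a $G_W$-torsor over $X^N$, and its inverse image in $M(\C^n)$ is the pullback of this torsor to $\Mb_{0,N}(X,d)$. By descent, $\ev_*[\cO_{\Mb_{0,N}(X,d)}]$ is the pushforward of $\Theta\cdot\lambda_{-1}(\cR\otimes(\C^n)^*)$ along $\mathcal Y\to X^N$. The projection formula gives \eqref{E:all}.
\end{proof}

\begin{example}
Let $m=1$ and $d=2$. The trees on $I=\{1,2,3\}$ are the three paths, and \eqref{E:cI} gives
\[
\Theta|_I=\sum_{p\in I}\frac{\prod_{j\notin I}\big(1-u_j^2u_p/(u_1u_2u_3)\big)}{\prod_{q\in I\smallsetminus\{p\}}(1-u_p/u_q)}.
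\]
So $\Theta=1$ for $N\leq5$, in agreement with Theorem~\ref{T:range}. For $N=6$ we get $\Theta=1-(\det\cR)^2(\det\cU)^{-2}$. For six points of $\bP^1$, formula \eqref{E:all} then gives the invariant $2$, as does Proposition~\ref{P:test}.
\end{example}

\end{document}
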